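\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hf}{{[f]}}
\newcommand{\nc}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\Th}{\mathrm{Th}}

\begin{document}
\title{A short completeness proof for Dynamic Topological Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic describes the iteration of a continuous map on a topological space. Fern\'andez-Duque axiomatized it in a language with a tangled closure modality. His completeness proof passes through quasimodels and their limits, and rests on separate theorems about the definability of simulation and about the fragment without `henceforth'.

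We give a short, self-contained proof which needs none of these. We show that, in the Stone space of maximal consistent sets, the next-time map is open and the forward orbit of a clopen set is clopen. Baire's theorem then provides a single model satisfying every consistent formula.
\end{abstract}

\section{Introduction}

Dynamic Topological Logic ($\mathcal{DTL}$) is interpreted on a topological space equipped with a continuous self-map. It has a modality $\ps$ for closure and two temporal modalities, $f$ (`next') and $\hf$ (`henceforth'). The first two were combined by Artemov, Davoren and Nerode \cite{arte}, and the third was added by Kremer and Mints \cite{kmints}. Fern\'andez-Duque \cite{source} found a complete axiomatization for the extension $\mathcal{DTL}^\ast$, in which $\ps$ applies to finite sets of formulas and denotes the tangled closure of Dawar and Otto \cite{do}. He later showed that no finite axiomatization exists \cite{nonfin}.

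The proof in \cite{source} builds a non-deterministic quasimodel out of finite states and converts it into a space of infinite paths. It imports three substantial pieces of work: the theory of quasimodels, limit models and small successors \cite{nondet}; the definability of simulation by a finite model \cite{simul}; and completeness and the finite model property for the $\hf$-free fragment \cite{dyntangle}. We know of no other proof of the theorem. Later work on scattered spaces \cite{untangled} and on expanding G\"odel--L\"ob logics \cite{expanding} also proceeds through quasimodels, simulation formulas and Kruskal's theorem.

Here we prove the same theorem without these ingredients. The points of our model are maximal consistent sets, the map is the usual $F(x)=\{\varphi:f\varphi\in x\}$, and truth is membership. We only have to discard those sets which contain all finite approximations to some $\hf\varphi$ or $\ps\Gamma$ but not the formula itself. One construction, which produces an $F$-predecessor for a given maximal consistent set, shows that both kinds of failure are meagre. It involves a single step of time, and no bound on its size is needed. We assume only elementary facts about canonical models and the classical theorems of Zorn, Ramsey and Baire.

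Several of the ideas we use come from earlier work.
\begin{description}
\item[Finite invariants.] As in \cite{source}, a well-quasi-order makes an inductive invariant finite; this use of well-quasi-orders goes back to \cite{pml,konev}. Our `patterns' are a pared-down form of the simulation formulas of \cite{simul,source}. The fact we need about them is a case of Higman's theorem \cite{higman}, which we prove by the argument of Nash-Williams \cite{nw}.
\item[Adjoints in free algebras.] Santocanale \cite{santo} and Santocanale and Venema \cite{sv} treat modal fixpoint logics by showing that modalities have adjoints in the Lindenbaum algebra, and that fixpoints there are limits of their finite approximations. Our plan is a dual form of theirs, and adjoining new points to the canonical structure is also a device from that work.
\item[Final points.] Lemma \ref{knots} uses Fine's method of maximal points \cite{fine}, which was applied to the topological $\mu$-calculus in \cite{mu}.
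\item[Canonical spaces.] The last step combines the Rasiowa--Sikorski argument \cite{rs} with the canonical topology for $\mathsf{S4}$ \cite{abb}. Chopoghloo and Moniri \cite{cm} obtain completeness for $\mathcal{DTL}$ with an infinitary rule as a primitive. Our main task is to show that such a rule is admissible in the finitary system.
\end{description}

Sections \ref{sectan}--\ref{secax} recall the semantics and the axioms. Section \ref{secknot} finds witnesses for tangled formulas, and Section \ref{secpat} introduces patterns. The central construction is in Section \ref{secpred}. Section \ref{secomega} derives the $\omega$-rule from it, and Section \ref{seccomp} proves completeness.

\section{The tangled closure}\label{sectan}

\begin{definition}[Tangled closure]
A family $\mathcal S$ of subsets of a topological space is {\em tangled} in a set $E$ if $E\subseteq\overline{A\cap E}$ for each $A\in\mathcal S$. The union of all such $E$ is written $\mathcal S^\ast$.
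\end{definition}

The sets in which $\mathcal S$ is tangled are closed under unions and under taking closures. Hence $\mathcal S^\ast$ is closed and $\mathcal S$ is tangled in it. Note also that $\{A\}^\ast=\overline A$.

We regard a preorder as a space with basic open sets $\dn m=\{n:n\peq m\}$. Its {\em clusters} are the classes of mutually related points.

\begin{lemm}\label{clusters}
In a preorder with finitely many clusters, $m\in\mathcal S^\ast$ if and only if some cluster $Q\subseteq\dn m$ meets every member of $\mathcal S$.
\end{lemm}

\begin{proof}
If $Q$ is such a cluster, then $\mathcal S$ is tangled in $Q$, so $m\in\overline Q\subseteq\mathcal S^\ast$. Conversely, if $m\in\mathcal S^\ast$, let $Q$ be minimal among the clusters in $\dn m$ that meet $\mathcal S^\ast$, and take $q\in Q\cap\mathcal S^\ast$. For each $A\in\mathcal S$, the neighborhood $\dn q$ contains a point of $A\cap\mathcal S^\ast$. By minimality this point lies in $Q$.
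\end{proof}

\section{Dynamic Topological Logic}

Formulas are generated from countably many variables by $\neg$, $\wedge$, $f$, $\hf$ and the formation of $\ps\Gamma$ from a finite set of formulas $\Gamma$. We abbreviate $\ps\{\gamma\}$ to $\ps\gamma$, $\neg\ps\neg\gamma$ to $\nc\gamma$, and $\{f\gamma:\gamma\in\Gamma\}$ to $f\Gamma$. As in \cite{source}, we identify $\neg\neg\varphi$ with $\varphi$, so that $\ps$ and $\nc$ are dual. The letters $\Gamma,\Theta$ always denote finite sets of formulas.

\begin{definition}[Dynamic topological model]\label{model}
A {\em dynamic topological model} consists of a space $X$, a continuous map $F:X\to X$, and sets $\val\varphi\subseteq X$ such that $\neg$ and $\wedge$ are interpreted by complement and intersection, and
\[
\val{f\varphi}=F^{-1}\val\varphi,\qquad
\val{\hf\varphi}=\bigcap_{n\geq0}F^{-n}\val\varphi,\qquad
\val{\ps\Gamma}=\{\val\gamma:\gamma\in\Gamma\}^\ast.
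\]
We write $\models\varphi$ if $\val\varphi=X$ in every such model.
\end{definition}

\section{The axiomatization}\label{secax}

The system of \cite{source} has all propositional tautologies and the following axioms.
\[
\begin{array}{ll}
\mathsf K&\nc(p\to q)\to(\nc p\to\nc q)\\
\mathsf T&\bigwedge\Gamma\to\ps\Gamma\\
\mathsf 4&\ps\ps\Gamma\to\ps\Gamma\\
\mathsf{Fix}_\ps&\ps\Gamma\to\bigwedge_{\gamma\in\Gamma}\ps(\gamma\wedge\ps\Gamma)\\
\mathsf{Ind}_\ps&\nc\big(p\to\bigwedge_{\gamma\in\Gamma}\ps(p\wedge\gamma)\big)\to(p\to\ps\Gamma)\\[6pt]
\mathsf{Neg}_f&\neg fp\leftrightarrow f\neg p\\
\mathsf{And}_f&f(p\wedge q)\leftrightarrow fp\wedge fq\\
\mathsf K_\hf&\hf(p\to q)\to(\hf p\to\hf q)\\
\mathsf{Fix}_\hf&\hf p\to p\wedge f\hf p\\
\mathsf{Ind}_\hf&\hf(p\to fp)\to(p\to\hf p)\\[6pt]
\mathsf{TCont}&\ps f\Gamma\to f\ps\Gamma
\end{array}
\]
Its rules are modus ponens, substitution, and necessitation for $\nc$, $f$ and $\hf$. We write $\vdash$ for derivability.\footnote{The distribution axiom $\mathsf K_\hf$ is not displayed in the arXiv version of \cite{source}, but it is used there in the proof of Proposition 13.1, and the theorem is false without it. Indeed, take the discrete space $\mathbb Z$ with the successor map. Let $\hf A$ have its usual value if membership in $A$ is constant near $-\infty$, and be empty otherwise. In the latter case membership in $A\to fA$ is not constant near $-\infty$ either, so $\mathsf{Ind}_\hf$ stays valid, as do all the remaining axioms and rules other than $\mathsf K_\hf$. But $\mathsf K_\hf$ fails for $p=\mathbb N$ and $q=\mathbb N\cup2\mathbb Z$.} As usual, substitution need only be applied to axioms. We call the first five displayed axioms {\em spatial}.

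\begin{prop}[Soundness]\label{sound}
The spatial axioms hold in every topological space, whichever sets interpret $p$, $q$ and the members of $\Gamma$. Moreover, $\vdash\varphi$ implies $\models\varphi$.
\end{prop}

\begin{proof}
Axiom $\mathsf K$ holds because $\nc$ is interior. Axioms $\mathsf T$, $\mathsf 4$ and $\mathsf{Fix}_\ps$ hold because $\mathcal S$ is tangled in $\bigcap\mathcal S$, $\mathcal S^\ast$ is closed, and $\mathcal S$ is tangled in $\mathcal S^\ast$. For $\mathsf{Ind}_\ps$, if $U$ is open and $U\cap P\subseteq\overline{P\cap A}$ for all $A\in\mathcal S$, then $\mathcal S$ is tangled in $U\cap P$. For $\mathsf{TCont}$, if $\{F^{-1}A:A\in\mathcal S\}$ is tangled in $E$, then $\mathcal S$ is tangled in $F[E]$ by continuity. The temporal axioms and the rules are immediate.
\end{proof}

Unary $\ps$ is thus an $\mathsf{S4}$ modality, and $f$ is a normal modality commuting with the Boolean connectives. We need two familiar facts about $\hf$.

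\begin{lemm}\label{temporal}
\begin{enumerate}
\item If $\vdash\rho\to\varphi\wedge f\rho$, then $\vdash\rho\to\hf\varphi$.
\item $\vdash\hf\varphi\leftrightarrow\varphi\wedge f\hf\varphi$.
\end{enumerate}
\end{lemm}

\begin{proof}
For the first item, necessitation gives $\vdash\rho\to\hf\rho$ through $\mathsf{Ind}_\hf$, and $\vdash\hf\rho\to\hf\varphi$ through $\mathsf K_\hf$. For the second, put $\rho=\varphi\wedge f\hf\varphi$. By $\mathsf{Fix}_\hf$ we have $\vdash\hf\varphi\to\rho$. Hence $\vdash f\hf\varphi\to f\rho$, and the first item applies.
\end{proof}

\section{Knots}\label{secknot}

Let $W$ be the set of maximal consistent sets, and put $W(\varphi)=\{x\in W:\varphi\in x\}$. These sets are a clopen basis for the {\em Stone topology}, which is compact and Hausdorff. Topological terms applied to $W$ always refer to this topology. Recall that $W(\varphi)\subseteq W(\psi)$ if and only if $\vdash\varphi\to\psi$. Setting
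\[F(x)=\{\varphi:f\varphi\in x\}\]
defines a map $F:W\to W$, which is continuous since $F^{-1}W(\varphi)=W(f\varphi)$.

Write $y\peq x$ if $\varphi\in y$ whenever $\nc\varphi\in x$. As in any canonical model for $\mathsf{S4}$, this is a preorder, each $\dn x$ is closed, and $\ps\varphi\in x$ if and only if $\varphi\in y$ for some $y\peq x$. By axiom $\mathsf 4$,
\begin{equation}\label{up}
\text{if $y\peq x$ and $\ps\Gamma\in y$, then $\ps\Gamma\in x$.}
\end{equation}

\begin{definition}[Knot]
A set $K\subseteq W$ {\em covers} $\Gamma$ if each $\gamma\in\Gamma$ belongs to some member of $K$. A {\em knot} is a non-empty $K\subseteq W$ such that $K\subseteq W(\ps\Gamma)$ whenever $K$ covers $\Gamma$.
\end{definition}

Singletons are knots, by $\mathsf T$. Taking $\Gamma$ to be a singleton in the definition shows that $y\peq z$ for all members $y,z$ of a knot. In particular, they contain the same formulas of the form $\ps\Gamma$. For knots $K,L$ we write $L\peq K$ if $L\subseteq\dn z$ for some, or equivalently every, $z\in K$.

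\begin{lemm}\label{knots}
We have $\ps\Gamma\in x$ if and only if some knot $K\subseteq\dn x$ covers $\Gamma$. In that case $K$ can be chosen to be {\em $\Gamma$-final}, meaning that $K=\dn z\cap W(\ps\Gamma)$ for all $z\in K$.
\end{lemm}

\begin{proof}
The `if' direction follows from (\ref{up}). Suppose $\ps\Gamma\in x$ and put $Z_y=\dn y\cap W(\ps\Gamma)$. The sets $Z_y$ with $y\in Z_x$ are closed and non-empty, and $z\in Z_y$ implies $Z_z\subseteq Z_y$. By compactness a chain of them has a common point $z$, and hence a lower bound $Z_z$. Zorn's lemma gives a minimal one, $K$. Then $K=Z_z$ for all $z\in K$.

Fix $z\in K$. For $\gamma\in\Gamma$, axiom $\mathsf{Fix}_\ps$ gives $\ps(\gamma\wedge\ps\Gamma)\in z$, so $\gamma$ belongs to a member of $Z_z=K$. Thus $K$ covers $\Gamma$. Now suppose that $K$ covers $\Theta$. Any $y\peq z$ containing $\ps\Gamma$ lies in $K$, so $Z_y=K$ covers $\Theta$. Therefore
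\[\nc\Big(\ps\Gamma\to\bigwedge_{\vartheta\in\Theta}\ps(\ps\Gamma\wedge\vartheta)\Big)\in z,\]
and $\mathsf{Ind}_\ps$ yields $\ps\Theta\in z$. So $K$ is a knot.
\end{proof}

\begin{definition}[Tree of knots]
Let $T$ be a finite tree with root $r$, and write $u\peq s$ if $u$ is $s$ or a descendant of $s$. A {\em tree of knots} is a family of knots $(K_s)_{s\in T}$ such that $u\peq s$ implies $K_u\peq K_s$.
\end{definition}

\begin{lemm}\label{select}
For every $x\in W$ and every formula $\theta$ there is a tree of knots with $K_r=\{x\}$ such that, for each subformula $\ps\Gamma$ of $\theta$, each $s\in T$ and each $z\in K_s$,
\[\ps\Gamma\in z\iff K_u\text{ covers $\Gamma$ for some }u\peq s.\]
\end{lemm}

\begin{proof}
Start with $K_r=\{x\}$. For each node $s$ and each subformula $\ps\Gamma$ of $\theta$ such that $K_s\subseteq W(\ps\Gamma)$ but $K_s$ does not cover $\Gamma$, create a child $u$ of $s$. Use Lemma \ref{knots} to give it a $\Gamma$-final knot $K_u\peq K_s$ covering $\Gamma$. This secures the implication from left to right, and the converse holds by Lemma \ref{knots}.

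To see that the tree is finite, let $s$ be created for $\ps\Gamma$ and let $u$ be a child of $s$. Then $K_u$ covers a set that $K_s$ does not, so $K_u\not\subseteq K_s$. As $K_s$ is $\Gamma$-final, $\ps\Gamma$ is absent from the members of $K_u$, and by (\ref{up}) from everything below them. So each subformula of $\theta$ is used at most once along a branch. Since the tree is also finitely branching, it is finite.
\end{proof}

\section{Patterns}\label{secpat}

In this section and the next, $\Sigma$ is a finite set of formulas closed under subformulas. A formula is {\em over $\Sigma$} if all its subformulas of the form $f\psi$ or $\hf\psi$ belong to $\Sigma$. The {\em type} of $x\in W$ is
\[t(x)=\bigwedge_{\sigma\in\Sigma\cap x}\sigma\wedge\bigwedge_{\sigma\in\Sigma\setminus x}\neg\sigma.\]
There are finitely many types, and $t(x)\in y$ if and only if $x\cap\Sigma=y\cap\Sigma$.

\begin{definition}[Pattern]
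For a non-empty set $C$ of types, put
\[\ps_C\,\pi=\ps\{t\wedge\pi:t\in C\}.\]
The {\em patterns} are the formulas generated from $\top$ by $\wedge$ and the operations $\ps_C$. A subset of $W$ is {\em $\Sigma$-positive} if it is a union of sets $W(t\wedge\pi)$, with $t$ a type and $\pi$ a pattern.
\end{definition}

Types and patterns are over $\Sigma$. There are finitely many generating operations, and by Lemma \ref{knots} they are monotone for provable implication. Moreover, the value of each operation implies its arguments. For $\wedge$ this is clear. For $\ps_C$, we have $\vdash\ps_C\,\pi\to\ps\pi$ by $\mathsf{Fix}_\ps$, and $\vdash\ps\pi\to\pi$ by (\ref{up}), since $\pi$ is a conjunction of formulas of the form $\top$ or $\ps\Gamma$.

\begin{lemm}[Higman]\label{higman}
Every infinite sequence $\pi_0,\pi_1,\ldots$ of patterns has indices $i<j$ with $\vdash\pi_j\to\pi_i$.
\end{lemm}

\begin{proof}
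Call a counterexample {\em bad}, and suppose one exists. Successively choose $\pi_n$, built with as few operations as possible, so that $\pi_0,\ldots,\pi_n$ begins a bad sequence. The resulting sequence is bad. No $\pi_n$ is $\top$, so each is obtained by one operation from one or two smaller arguments. Let $A$ be the set of all these arguments.

There is no bad sequence $\sigma_0,\sigma_1,\ldots$ in $A$. Otherwise, let $\sigma_k$ be an argument of $\pi_{n_k}$, and pick $k$ with $n_k$ least. Then
\[\pi_0,\ldots,\pi_{n_k-1},\sigma_k,\sigma_{k+1},\ldots\]
is bad, because $\vdash\sigma_l\to\pi_i$ with $i<n_k$ would give $\vdash\pi_{n_l}\to\pi_i$ with $i<n_l$. This contradicts the choice of $\pi_{n_k}$.

By Ramsey's theorem, then, every infinite sequence in $A$ has an infinite subsequence in which later terms imply earlier ones. Take infinitely many $\pi_n$ obtained by the same operation, and thin them out in this way once for each argument place. By monotonicity, later terms of the remaining sequence imply earlier ones, a contradiction.
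\end{proof}

\begin{cor}\label{definable}
Every $\Sigma$-positive set equals $W(\rho)$ for some $\rho$ over $\Sigma$.
\end{cor}

\begin{proof}
It suffices to show that any union of sets $W(t\wedge\pi)$ is a finite union of them. If not, we can choose an infinite sequence of sets $W(t_n\wedge\pi_n)$, none contained in an earlier one. Infinitely many $t_n$ coincide, and the corresponding $\pi_n$ contradict Lemma \ref{higman}.
\end{proof}

\section{Constructing predecessors}\label{secpred}

We shall obtain maximal consistent sets by placing a preorder one moment before $W$. These sets have the additional virtue that each tangled formula is decided by a finite approximation. Define
\[\Gamma^{(0)}=\top,\qquad\Gamma^{(n+1)}=\bigwedge_{\gamma\in\Gamma}\ps\big(\gamma\wedge\Gamma^{(n)}\big),\qquad U_\Gamma=\bigcup_{n\geq0}W\big(\Gamma^{(n)}\to\ps\Gamma\big).\]

\begin{lemm}\label{graft}
Let $(L_s)_{s\in T}$ be a tree of knots. Let $M$ be a preorder whose clusters $(M_s)_{s\in T}$ are ordered as $T$ is, and let $g:M\to W$ satisfy $g[M_s]\subseteq L_s$. Interpret the variables on $M$ in any way, the Boolean connectives as usual and $\ps$ by tangled closure, and put
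\begin{align*}
m\Vdash f\varphi&\iff\varphi\in g(m),\\
m\Vdash\hf\varphi&\iff m\Vdash\varphi\text{ and }\hf\varphi\in g(m).
\end{align*}
Then, for all $m\in M$, the set $\Th(m)=\{\varphi:m\Vdash\varphi\}$ belongs to $W$ and to every $U_\Gamma$, and $F(\Th(m))=g(m)$.
\end{lemm}

\begin{proof}
We show by induction on derivations, with substitution applied only to axioms, that every theorem holds throughout $M$.
\begin{itemize}
\item Tautologies, modus ponens and necessitation for $\nc$ are clear. The spatial axioms hold by Proposition \ref{sound}.
\item Axioms $\mathsf{Neg}_f$, $\mathsf{And}_f$, $\mathsf K_\hf$ and necessitation for $f$ and $\hf$ hold because $g(m)$ is maximal consistent. Axiom $\mathsf{Fix}_\hf$ holds by definition.
\item For $\mathsf{Ind}_\hf$, suppose $m\Vdash\hf(\varphi\to f\varphi)$ and $m\Vdash\varphi$. Then $g(m)$ contains $\hf(\varphi\to f\varphi)$ and $\varphi$, hence also $\hf\varphi$. So $m\Vdash\hf\varphi$.
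\item For $\mathsf{TCont}$, suppose $m\in M_s$ and $m\Vdash\ps f\Gamma$. By Lemma \ref{clusters} there is $u\peq s$ such that each $f\gamma\in f\Gamma$ holds somewhere in $M_u$. Then the knot $L_u\subseteq\dn g(m)$ covers $\Gamma$. By Lemma \ref{knots}, $\ps\Gamma\in g(m)$, that is, $m\Vdash f\ps\Gamma$.
\end{itemize}
Since $\Th(m)$ contains all theorems and respects the Boolean connectives, it belongs to $W$. The clause for $f$ says that $F(\Th(m))=g(m)$.

Finally, the truth sets $E_n\subseteq M$ of the formulas $\Gamma^{(n)}$ are closed and, by induction, decreasing. As $M$ has finitely many closed sets, $E_n=E_{n+1}$ for some $n$. Then the truth sets of the members of $\Gamma$ are tangled in $E_n$, so $\Gamma^{(n)}\to\ps\Gamma$ holds throughout $M$.
\end{proof}

The next proposition is the heart of the proof. A tree of knots witnesses $\theta\in x$, and a pattern records the types of its image under $F$. We can then attach the same tree wherever that pattern occurs.

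\begin{prop}\label{image}
\begin{enumerate}
\item If $\theta$ is over $\Sigma$, then $F[W(\theta)]$ is $\Sigma$-positive.
\item Every $U_\Gamma$ is dense in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be over $\Sigma$, let $x\in W(\theta)$, and take $(K_s)_{s\in T}$ from Lemma \ref{select}. Working from the leaves to the root, define
\[C_s=\{t(F(z)):z\in K_s\},\qquad\pi_s=\bigwedge_{u\text{ a child of }s}\ps_{C_u}\pi_u,\]
where the empty conjunction is $\top$. Put $P=W\big(t(F(x))\wedge\pi_r\big)$. For the first item it suffices to prove that
\[F(x)\in P\subseteq F[W(\theta)].\]

We show by induction from the leaves that $\pi_s\in F(z)$ for all $z\in K_s$. Let $u$ be a child of $s$. By the induction hypothesis, $K_u$ covers $\{f(t\wedge\pi_u):t\in C_u\}$. So $\ps\{f(t\wedge\pi_u):t\in C_u\}\in z$ by Lemma \ref{knots}, and $\ps_{C_u}\pi_u\in F(z)$ by $\mathsf{TCont}$. This completes the induction, and the case $s=r$ gives $F(x)\in P$.

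Now let $y\in P$. Working from the root to the leaves, we choose a tree of knots $(L_s)_{s\in T}$ such that $L_s$ covers $\{t\wedge\pi_s:t\in C_s\}$. Begin with $L_r=\{y\}$. Once $L_s$ is chosen, one of its members contains $\pi_s$, and hence contains $\ps_{C_u}\pi_u$ for each child $u$ of $s$. Lemma \ref{knots} then supplies $L_u\peq L_s$.

Let $M=\{(s,z):s\in T,\ z\in K_s\}$, preordered by first coordinates. Choose $g(s,z)\in L_s$ containing $t(F(z))$, so that
\begin{equation}\label{agree}
g(s,z)\cap\Sigma=F(z)\cap\Sigma.
\end{equation}
Let a variable $p$ hold at $(s,z)$ when $p\in z$, and define $\Vdash$ as in Lemma \ref{graft}. We claim that, for each subformula $\varphi$ of $\theta$,
\[(s,z)\Vdash\varphi\iff\varphi\in z.\]
We argue by induction on $\varphi$. Variables and Boolean connectives are immediate, and the case of $\ps\Gamma$ follows from Lemmas \ref{clusters} and \ref{select}. If $\varphi=f\psi$, then $\psi\in\Sigma$, and (\ref{agree}) gives the claim. If $\varphi=\hf\psi$, then $\hf\psi\in\Sigma$. By (\ref{agree}) and the induction hypothesis, the left side then says that $\psi\wedge f\hf\psi\in z$, and Lemma \ref{temporal}.2 applies.

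Thus $x'=\Th(r,x)$ contains $\theta$. By Lemma \ref{graft}, $x'\in W$ and $F(x')=g(r,x)=y$. This proves the first item.

For the second, let $W(\theta)$ be any non-empty basic set. Carry out the construction with $\Sigma$ the set of subformulas of $\theta$, any $x\in W(\theta)$, and $y=F(x)$. By Lemma \ref{graft}, $x'\in W(\theta)\cap U_\Gamma$.
\end{proof}

\section{The $\omega$-rule}\label{secomega}

Since $\Sigma$ does not grow when we take an image, Proposition \ref{image} can be iterated.

\begin{prop}\label{omega}
If $\vdash\theta\to f^n\varphi$ for all $n\geq0$, then $\vdash\theta\to\hf\varphi$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of subformulas of $\theta$, and put $A_n=F^n[W(\theta)]$. Applying Proposition \ref{image} and Corollary \ref{definable} alternately, we see that each $A_n$ with $n\geq1$ is $\Sigma$-positive and is defined by a formula over $\Sigma$. The union of these sets is again $\Sigma$-positive, so it too is defined by a formula. Adding the disjunct $\theta$, we obtain $\rho$ with
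\[W(\rho)=\bigcup_{n\geq0}A_n.\]
This set is closed under $F$, and by hypothesis it is contained in $W(\varphi)$. Hence $\vdash\rho\to\varphi\wedge f\rho$. Since $\vdash\theta\to\rho$, Lemma \ref{temporal}.1 gives $\vdash\theta\to\hf\varphi$.
\end{proof}

\begin{cor}\label{dense}
For every $\varphi$, the set $V_\varphi=\bigcup_{n\geq0}W(f^n\varphi\to\hf\varphi)$ is dense in $W$.
\end{cor}

\begin{proof}
If $W(\theta)$ misses $V_\varphi$, then $\vdash\theta\to f^n\varphi\wedge\neg\hf\varphi$ for all $n$. By Proposition \ref{omega}, $W(\theta)$ is empty.
\end{proof}

\section{Completeness}\label{seccomp}

\begin{theorem}[Completeness; Fern\'andez-Duque \cite{source}]
If $\models\varphi$, then $\vdash\varphi$. In fact, there is one dynamic topological model in which every consistent formula is satisfied.
\end{theorem}

\begin{proof}
Every formula is over the set of its own subformulas, so $F:W\to W$ is open by Proposition \ref{image}.1. As $F$ is also continuous, preimages of dense open sets are dense and open. The countably many sets $U_\Gamma$ and $V_\varphi$ are open, and they are dense by Proposition \ref{image}.2 and Corollary \ref{dense}. By Baire's theorem for compact Hausdorff spaces,
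\[X=\bigcap_{k\geq0}\ \bigcap_{\Gamma,\varphi}F^{-k}(U_\Gamma\cap V_\varphi)\]
is dense in $W$. Clearly $F[X]\subseteq X$. Put $\val\varphi=X\cap W(\varphi)$. By density,
\begin{equation}\label{nonempty}
\val\varphi\neq\varnothing\quad\text{for every consistent }\varphi.
\end{equation}

The sets $\val{\nc\varphi}$ include $X$ and are closed under binary intersections. From now on, give $X$ the topology with these sets as a basis. We check that $X$, $F$ and $\val\cdot$ satisfy Definition \ref{model}. The clauses for $\neg$, $\wedge$ and $f$ are immediate.

\medskip\noindent{\em Closure.} We first show that, for all $\varphi$,
\begin{equation}\label{closure}
\overline{\val\varphi}=\val{\ps\varphi}.
\end{equation}
The right side is closed and contains $\val\varphi$. Conversely, let $x\in\val{\ps\varphi}$ have a basic neighborhood $\val{\nc\psi}$. Some $y\peq x$ in $W$ contains $\varphi\wedge\nc\psi$, so $\val{\nc\psi}$ meets $\val\varphi$ by (\ref{nonempty}).

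\medskip\noindent{\em Continuity.} Complements of basic open sets have the form $\val{\ps\varphi}$. The preimage $\val{f\ps\varphi}$ of such a set is closed, since (\ref{closure}), $\mathsf{TCont}$ and $\mathsf 4$ give
\[\overline{\val{f\ps\varphi}}=\val{\ps f\ps\varphi}\subseteq\val{f\ps\ps\varphi}\subseteq\val{f\ps\varphi}.\]

\medskip\noindent{\em Henceforth.} By $\mathsf{Fix}_\hf$ we have $\val{\hf\varphi}\subseteq\bigcap_n\val{f^n\varphi}=\bigcap_nF^{-n}\val\varphi$. The reverse inclusion holds because $X\subseteq V_\varphi$.

\medskip\noindent{\em Tangled closure.} Let $\mathcal S=\{\val\gamma:\gamma\in\Gamma\}$. By $\mathsf{Fix}_\ps$ and (\ref{closure}), $\mathcal S$ is tangled in $\val{\ps\Gamma}$. Conversely, let $\mathcal S$ be tangled in $E$. If $E\subseteq\val{\Gamma^{(n)}}$, then for each $\gamma\in\Gamma$,
\[E\subseteq\overline{\val\gamma\cap E}\subseteq\val{\ps(\gamma\wedge\Gamma^{(n)})},\]
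so $E\subseteq\val{\Gamma^{(n+1)}}$. By induction $E\subseteq\bigcap_n\val{\Gamma^{(n)}}$, and since $X\subseteq U_\Gamma$ we get $E\subseteq\val{\ps\Gamma}$. Hence $\val{\ps\Gamma}=\mathcal S^\ast$.

\medskip
We therefore have a dynamic topological model, which satisfies every consistent formula by (\ref{nonempty}). If $\not\vdash\varphi$, it satisfies $\neg\varphi$, and so $\not\models\varphi$.
\end{proof}

\section{Conclusions and future work}

The proof isolates what the tangled modality contributes. It makes the image of a definable set definable over the same $\Sigma$, by formulas drawn from a well-quasi-ordered family. Forward orbits are then definable, and they provide the invariants that the induction axiom requires.

It would be interesting to adapt the method to smaller classes of systems, such as the minimal systems discussed in \cite{source}. The step that needs a new idea is Lemma \ref{graft}, since additional axioms need not survive when new points are placed in the past.

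\end{document}
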